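\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newtheorem{pro}{Proposition}[section]
\newtheorem{pr}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{as}{Assumption}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\ND}{\mathcal{ND}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\LARGE\bf Finite-Horizon Insurance with Limited Commitment:\\ A Proof by Upcrossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the duality theorem of \citet{JKP} for an insurance contract with a fixed maturity that the agent is free to leave. The proof covers the dual value function, the optimal costate and consumption processes, and the integral formula for the agent's continuation value. It rests on one inequality: while a certain threshold process crosses a narrow band upwards, the agent's expected gain over autarky is almost zero. Summing over adjacent bands gives the participation constraint and complementary slackness. Summing over repeated crossings of one band gives the integral formula. We use no variational inequality, smooth fit, local time or representation theorem, and we do not need the free boundary to be continuous.
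\end{abstract}

\vspace{0.5cm}
\noindent{\em Keywords}: Optimal contract, Limited commitment, Duality, Optimal stopping, Upcrossing, Early exercise premium

\section{Introduction}

This paper revisits the contracting problem of \citet{JKP}. A risk-neutral principal takes over the random income of a risk-averse agent and pays for the agent's consumption until a fixed date. The principal is bound by the contract, but the agent may return to autarky at any moment. The contract must therefore be at least as good as autarky after every history.

\citet{GZ} and \citet{MJ} solved the problem for an infinite horizon. For a finite horizon it is solved by the main result, Theorem 5.1, of \citet{JKP}.\footnote{All numbering and comparisons refer to the arXiv text. We have not consulted the later journal article \citep{JKP2}.} The principal's value is the conjugate of a dual value function. The optimal costate process is a running maximum built from the free boundary of a stopping problem. The agent's continuation value is an explicit integral involving that boundary.

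Their proof passes through a parabolic variational inequality. It uses Sobolev solutions, comparison principles, regularity of the free boundary and a generalized It\^o formula. Feasibility of the contract is then obtained by perturbing the dual minimizer, and integrability by passing to the infinite-horizon limit.\\

\noindent{\it Contributions.}
We replace this analysis by one inequality. Each value $x$ of the costate determines a deterministic consumption stream. Let $L_s$ be the largest $x$ for which an agent receiving that stream would leave at date $s$. Consider a period in which $L$ rises from $a$ to $b$. Over this period the agent weakly prefers autarky to stream $a$, because leaving stream $a$ is optimal at its start. The agent weakly prefers stream $b$ to autarky, because keeping stream $b$ is optimal until its end. If $b$ is close to $a$, every stream in between is thus worth almost the same as autarky (Lemma~\ref{lem:up}).

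Adding up this estimate in two ways gives the two identities on which the theorem depends (Lemma~\ref{lem:two}). The rest is Fubini's theorem and Fenchel's inequality. The only result on optimal stopping that we quote is the textbook theorem on first entry into the stopping set, which the original proof also needs. We also make the statement precise at the ends of the range of promised values (Remark~\ref{rem:ends}).\\

\noindent{\it Related literature.}
The Lagrangian and the weak duality argument come from \citet{HP} and \citet{MJ}. Slicing the dual problem into stopping problems is the method of \citet{JKP}, who follow the literature on irreversible investment \citep{Pindyck}; we reprove this step. Passage times of income to higher levels are central to the contracts of \citet{GZ} and \citet{Zhang}.

Both identities in Lemma~\ref{lem:two} are of known types, which are usually proved by unrelated methods. The first is a running-maximum representation of the kind established by \citet{EK} and \citet{BEK}; see \citet{CF} and \citet{KS} for its relation to finite-horizon free boundaries. The process $L$ is a Gittins index, and our proof of this identity adapts the prevailing-charge idea of \citet{Weber}.

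The second identity is an early exercise premium formula \citep{Kim,Jacka91,CJM}. Such formulas are normally derived from It\^o's formula and regularity of the value function, or by decomposing the Snell envelope and showing that a local time vanishes \citep{Jacka93,LT}. The picture of switching positions at each crossing of the boundary goes back to \citet{CJM}. Our contribution is to derive both identities from the same estimate, which we have not seen done elsewhere. Recent work on related finite-horizon utility constraints continues to use parabolic obstacle problems \citep{HJK}.\\

\noindent{\it Organization.}
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:opt} the primal, dual and stopping problems. Section~\ref{sec:up} proves the upcrossing inequality and its consequences. Section~\ref{sec:dual} states and proves the duality theorem. Section~\ref{sec:end} concludes.

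\section{Economic model}\label{sec:model}

Let $B$ be a standard Brownian motion with augmented filtration $(\mathcal F_s)$. Income satisfies
$$
dY_s=\mu Y_s\,ds+\sigma Y_s\,dB_s,\qquad \sigma>0 .
$$
The contract starts at a date $t<T$ with $Y_t=y>0$, and $\E_s$ denotes expectation given $\mathcal F_s$. The principal discounts at rate $r$ and the agent at rate $\rho$.

\begin{as}\label{as:u}
We have $0<r\le\rho$, and the agent's utility is $u(c)=c^{1-\gamma}/(1-\gamma)$ with $\gamma>0$, $\gamma\ne1$.
\end{as}

We use the constants
$$
\delta=\rho-r,\qquad K=r+\frac{\delta}{\gamma}>0,\qquad \hat r=r-\mu,\qquad
\hat\rho=\rho-(1-\gamma)\mu+\tfrac12\gamma(1-\gamma)\sigma^2,
$$
and write $A_k(t)=\int_t^Te^{-k(s-t)}ds$. The process
\begin{equation}\label{eq:Z}
Z_s=e^{(\hat\rho-\rho)(s-t)}(Y_s/y)^{1-\gamma}
=e^{(1-\gamma)\sigma(B_s-B_t)-\frac12(1-\gamma)^2\sigma^2(s-t)}
\end{equation}
is a martingale. Under the measure $\mathbb Q$ with density process $Z$, the process $B$ has drift $(1-\gamma)\sigma$.

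A consumption plan is a non-negative progressively measurable process $C$ such that $\E_t\int_t^Te^{-r(s-t)}C_s\,ds<\infty$. Its values to the agent and to the principal are
$$
U^a_s(C)=\E_s\int_s^Te^{-\rho(\xi-s)}u(C_\xi)\,d\xi,\qquad
U^p_t(C)=\E_t\int_t^Te^{-r(s-t)}(Y_s-C_s)\,ds .
$$
Autarky is worth $U_d(s,Y_s)=U_s^a(Y)=A_{\hat\rho}(s)u(Y_s)$. For a promised value $w$, let $\Gamma_t(y,w)$ consist of the plans that satisfy the promise-keeping and participation constraints
$$
U^a_t(C)=w,\qquad U^a_s(C)\ge U_d(s,Y_s)\quad\text{a.s. for each }s\in[t,T].
$$

\begin{as}\label{as:w}
We have $U_d(t,y)\le w<\bar w$, where $\bar w=\infty$ if $\gamma<1$ and $\bar w=0$ if $\gamma>1$.
\end{as}

The upper bound excludes only promises that no plan can deliver. The further restrictions $\hat\rho>0$, $\hat r>0$ and $\mu>\sigma^2/2$ of \citet{JKP} will not be needed.

The model is unchanged when $t$ and $T$ are shifted together. We therefore state results for a general starting date $t$, and take $t=0$ in proofs whenever $t$ is fixed.

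\section{Optimization Problem}\label{sec:opt}

\begin{pr}[Primal problem]\label{pr:primal}
Find $V(t,y,w)=\sup_{C\in\Gamma_t(y,w)}U^p_t(C)$.
\end{pr}

For $x>0$ let
$$
\tilde u(x)=\max_{c>0}\{xu(c)-c\}=\frac{\gamma}{1-\gamma}x^{1/\gamma},\qquad
m(x)=\tilde u'(x)=u(x^{1/\gamma}).
$$
The maximum is attained only at $c=x^{1/\gamma}$. The function $m$ is continuous and increases strictly to $\bar w$. Note also that $e^{-rs}\tilde u(e^{-\delta s}x)=e^{-Ks}\tilde u(x)$.

Let $\ND(\lambda)$ be the set of adapted, non-decreasing, right-continuous processes $X$ on $[t,T]$ with $X_t=\lambda>0$ and
\begin{equation}\label{eq:int}
\E_t\int_t^T\Big(e^{-r(s-t)}\big|\tilde u(e^{-\delta(s-t)}X_s)\big|+e^{-\rho(s-t)}X_s|u(Y_s)|\Big)ds<\infty .
\end{equation}
These are the costate processes.

\begin{pr}[Dual problem]\label{pr:dual}
Find $J(t,\lambda,y)=\inf_{X\in\ND(\lambda)}\mathcal J(t,\lambda,y,X)$, where
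$$
\mathcal J(t,\lambda,y,X)=\E_t\int_t^T\Big(e^{-r(s-t)}\big(\tilde u(e^{-\delta(s-t)}X_s)+Y_s\big)-e^{-\rho(s-t)}(X_s-\lambda)u(Y_s)\Big)ds .
$$
\end{pr}

The constant process $X\equiv\lambda$ has the value $J_0(t,\lambda,y)=A_K(t)\tilde u(\lambda)+A_{\hat r}(t)y$. Let $\mathcal S(t,T)$ be the set of stopping times with values in $[t,T]$.

\begin{pr}[Optimal stopping problem]\label{pr:os}
With $\mathcal H_s=ze^{-\delta(s-t)}(Y_s/y)^{-\gamma}$, find
$$
g(t,z)=\sup_{\tau\in\mathcal S(t,T)}\E^{\mathbb Q}_t\big[e^{-\hat\rho(\tau-t)}h(\tau,\mathcal H_\tau)\big],
\qquad\text{where}\quad h(s,z)=\frac{A_{\hat\rho}(s)}{1-\gamma}-A_K(s)m(z).
$$
\end{pr}

These are Problems 2--4 of \citet{JKP}. We shall use the last one in a different form. If the costate is frozen at $x$, the agent consumes $(e^{-\delta(s-t)}x)^{1/\gamma}$, and the discounted flow of gains over autarky is
\begin{equation}\label{eq:F}
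F_s(x)=e^{-\rho(s-t)}\big(m(e^{-\delta(s-t)}x)-u(Y_s)\big)=e^{-K(s-t)}m(x)-e^{-\rho(s-t)}u(Y_s).
\end{equation}
Problem~\ref{pr:os} asks when this agent should leave.

\begin{lem}\label{lem:q}
Let $q(t,x,y)=y^{1-\gamma}(g-h)(t,x/y^\gamma)$. Then
\begin{align}
y^{1-\gamma}g(t,x/y^\gamma)&=-\inf_{\tau\in\mathcal S(t,T)}\E_t\int_\tau^TF_s(x)\,ds,\label{eq:g}\\
q(t,x,y)&=\sup_{\tau\in\mathcal S(t,T)}\E_t\int_t^\tau F_s(x)\,ds.\label{eq:q}
\end{align}
\end{lem}
\pf
Take $t=0$ and $z=x/y^\gamma$, and put $G(s,Y_s)=e^{-\rho s}U_d(s,Y_s)-e^{-Ks}A_K(s)m(x)$. By the strong Markov property and \eqref{eq:Z},
\begin{equation}\label{eq:G}
-\E_\tau\int_\tau^TF_s(x)\,ds=G(\tau,Y_\tau)=y^{1-\gamma}Z_\tau e^{-\hat\rho\tau}h(\tau,\mathcal H_\tau).
\end{equation}
Taking expectations and the supremum gives \eqref{eq:g}. Subtracting \eqref{eq:G} at $\tau=0$ gives \eqref{eq:q}.
\epf

\section{Analysis of upcrossings arising from Problem \ref{pr:os}}\label{sec:up}

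The free boundary of Problem~\ref{pr:os} is
$$
z^\star(t)=\inf\{z>0\mid g(t,z)>h(t,z)\},\qquad t<T .
$$
We set $z^\star(T)=1$, as in \citet{JKP}; this value affects no integral. Only the following elementary properties are needed at first.

\begin{lem}\label{lem:bd}
The function $q$ is continuous and non-negative. The boundary $z^\star$ is non-decreasing and right-continuous, with values in $[0,1]$. For $t<T$,
\begin{equation}\label{eq:zero}
q(t,x,y)=0\iff x\le z^\star(t)y^\gamma .
\end{equation}
\end{lem}
\pf
Let $\hat Y$ be the income process started from $1$ at date $0$. By \eqref{eq:q},
$$
q(t,x,y)=\sup_{\tau\in\mathcal S(0,T)}\E\int_0^{\tau\wedge(T-t)}\big(e^{-Ks}m(x)-e^{-\rho s}u(y)\hat Y_s^{1-\gamma}\big)ds .
$$
The expectations are Lipschitz in $(t,m(x),u(y))$ on bounded sets, uniformly in $\tau$, so $q$ is continuous. The formula also shows that $q$ is non-negative, non-decreasing in $x$ and non-increasing in $t$. This gives \eqref{eq:zero} and the monotonicity of $z^\star$.

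If $x>1=y$, the integrand is positive at $s=0$. Stopping at its first zero shows that $q>0$, so $z^\star\le1$. Finally, $\{q=0\}$ is closed, so $z^\star$ is upper semicontinuous. Being non-decreasing, it is right-continuous.
\epf

For $s\in[t,T]$ and $x>0$ define
$$
L_s=e^{\delta(s-t)}Y_s^\gamma z^\star(s),\qquad
\tau(x)=\inf\{s\ge t\mid L_s\ge x\}\wedge T,\qquad
X^x_s=\max\Big(x,\sup_{t\le\xi\le s}L_\xi\Big).
$$
The paths of $L$ are right-continuous with left limits and have no downward jumps. In particular the supremum is attained. Hence, for $s<T$ and $0<\lambda<x$,
\begin{equation}\label{eq:inv}
X^\lambda_s\ge x\iff s\ge\tau(x),\qquad\text{and in that case }X^\lambda_s=X^x_s .
\end{equation}
Since $z^\star\le1$, we have
\begin{equation}\label{eq:dom}
x\le X^x_s\le x+e^{\delta T}\max_{t\le\xi\le T}Y_\xi^\gamma .
\end{equation}
For every real $p$, the variable $\max_{t\le\xi\le T}Y^p_\xi$ has moments of all orders. Thus $X^x$ satisfies \eqref{eq:int}, and $\sup_s|F_s(x)|$ and $\sup_s|F_s(X^x_s)|$ are integrable. This justifies the sums and limits in Lemma~\ref{lem:two} below.

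We quote the basic theorem of optimal stopping, applied to the process $(s,Y_s)$; see \citet[Section 2.2, Theorem 2.4 and Corollary 2.9]{PS}.

\begin{quote}\it
Let $G$ be continuous on $[0,T]\times(0,\infty)$, with $\E_t\sup_{t\le s\le T}|G(s,Y_s)|<\infty$ for every starting point $(t,y)$. Suppose that $v(t,y)=\sup_{\tau\in\mathcal S(t,T)}\E_tG(\tau,Y_\tau)$ is continuous. Then $v(s,Y_s)$ is a supermartingale, and from every starting point the first time at which $v(s,Y_s)=G(s,Y_s)$ is optimal.
\end{quote}

\begin{lem}[Upcrossing inequality]\label{lem:up}~
\begin{itemize}
\item[(a)] The supremum in \eqref{eq:q} is attained at $\tau(x)$.
\item[(b)] Let $0<a<b$. Let $\alpha\in\mathcal S(t,T)$ satisfy $L_\alpha\ge a$ on $\{\alpha<T\}$, and let $\beta=\inf\{s\ge\alpha\mid L_s\ge b\}\wedge T$. If $\theta$ is a measurable process with $a\le\theta_s\le b$ for $s\in[\alpha,\beta)$, then
$$
\left|\E_t\int_\alpha^\beta F_s(\theta_s)\,ds\right|\le\big(m(b)-m(a)\big)\,\E_t[\beta-\alpha].
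$$
\end{itemize}
\end{lem}
\pf
Take $t=0$ and the reward $G$ in \eqref{eq:G}. By \eqref{eq:F} and \eqref{eq:q},
$$
S_s(x):=(v-G)(s,Y_s)=e^{-\rho s}q(s,e^{-\delta s}x,Y_s)\ge0 .
$$
By Lemma~\ref{lem:bd}, $v$ is continuous, and $S_s(x)=0$ exactly when $L_s\ge x$ or $s=T$. For any $\alpha\le\beta$ in $\mathcal S(0,T)$, the quoted theorem and optional sampling give
$$
\E\int_\alpha^\beta F_s(x)\,ds=\E\big[G(\beta,Y_\beta)-G(\alpha,Y_\alpha)\big]\le\E S_\alpha(x).
$$
By the strong Markov property, equality holds if $\beta$ is the first zero of $S(x)$ in $[\alpha,T]$. The case $\alpha=0$ is (a). For the times in (b) we obtain
$$
\E\int_\alpha^\beta F_s(a)\,ds\;\le\;\E S_\alpha(a)\;=\;0\;\le\;\E S_\alpha(b)\;=\;\E\int_\alpha^\beta F_s(b)\,ds .
$$
Since $F_s$ is increasing, $\E\int_\alpha^\beta F_s(\theta_s)ds$ also lies between the two outer terms. By \eqref{eq:F}, these differ by at most $(m(b)-m(a))\E[\beta-\alpha]$.
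\epf

The next lemma describes two ways of giving the agent exactly the value of autarky from time $\tau(x)$ on. One is to raise the costate with the running maximum of $L$. The other is to keep it at $x$, and let the agent consume the income itself whenever $L\ge x$.

\begin{lem}\label{lem:two}
For every $x>0$,
\begin{align}
\E_t\int_{\tau(x)}^TF_s(X^x_s)\,ds&=0,\label{eq:I}\\
\E_t\int_{\tau(x)}^TF_s(x){\bf 1}_{\{L_s<x\}}\,ds&=0.\label{eq:II}
\end{align}
Consequently,
\begin{equation}\label{eq:rep}
q(t,x,y)=\E_t\int_t^TF_s(X^x_s)\,ds=\E_t\int_t^TF_s(x){\bf 1}_{\{L_s<x\}}\,ds .
\end{equation}
\end{lem}
\pf
Take $t=0$.

{\it Adjacent bands.} Given $\varepsilon>0$, choose $x=x_0<x_1<\cdots$ tending to infinity with $m(x_{k+1})-m(x_k)\le\varepsilon$. Each path of $L$ is bounded, so the intervals $[\tau(x_k),\tau(x_{k+1}))$ partition $[\tau(x),T)$. On the $k$th interval, $x_k\le X^x_s\le x_{k+1}$. By right-continuity, $L_{\tau(x_k)}\ge x_k$ on $\{\tau(x_k)<T\}$. Apply Lemma~\ref{lem:up}(b) with $\theta=X^x$ to each interval and sum. The left side of \eqref{eq:I} is then at most $\varepsilon T$ in absolute value, which proves \eqref{eq:I}.

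{\it One band.} Fix $b>x$. Put $\alpha_0=\tau(x)$ and
$$
\beta_k=\inf\{s\ge\alpha_k\mid L_s\ge b\}\wedge T,\qquad
\alpha_{k+1}=\inf\{s\ge\beta_k\mid L_s<x\}\wedge T .
$$
Because $L$ is right-continuous and has no downward jumps, $L_{\alpha_k}\ge x$ on $\{\alpha_k<T\}$. A path with one-sided limits crosses $[x,b]$ only finitely often, so on each path $\alpha_k=T$ for large $k$. Hence $I_b=\bigcup_k[\alpha_k,\beta_k)$ satisfies
$$
\{s\in[\tau(x),T)\mid L_s<x\}\subset I_b\subset\{s\in[\tau(x),T)\mid L_s<b\}.
$$
Apply Lemma~\ref{lem:up}(b) with $\theta\equiv a=x$ to each $[\alpha_k,\beta_k)$ and sum:
$$
\left|\E\int_{I_b}F_s(x)\,ds\right|\le\big(m(b)-m(x)\big)T .
$$
For $s>0$ the variable $L_s$ is lognormal or zero, so $\{L_s=x\}$ is $ds\otimes d\mathbb P$-null. Letting $b\downarrow x$ gives \eqref{eq:II} by dominated convergence.

Before $\tau(x)$ we have $L_s<x$ and $X^x_s=x$. Thus \eqref{eq:rep} follows from Lemma~\ref{lem:up}(a).
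\epf

Let $W(t,x,y)=U_d(t,y)+q(t,x,y)$. This will be the agent's continuation value. Write $\mathcal N$ for the standard normal distribution function, and
$$
d^1(s,z)=\frac{\log z+(\hat r-\hat\rho+\frac12\gamma^2\sigma^2)s}{\gamma\sigma\sqrt s},\qquad
d^\gamma(s,z)=\frac{\log z+(\hat r-\hat\rho-\frac12\gamma^2\sigma^2+\gamma\sigma^2)s}{\gamma\sigma\sqrt s}.
$$

\begin{lem}\label{lem:W}~
\begin{itemize}
\item[(a)] The boundary $z^\star$ is strictly positive.
\item[(b)] We have
\begin{align*}
W(t,x,y)={}&\frac{y^{1-\gamma}}{1-\gamma}\int_t^Te^{-\hat\rho(s-t)}\mathcal N\Big(-d^1\Big(s-t,\frac{x}{y^\gamma z^\star(s)}\Big)\Big)ds\\
&+\frac{x^{\frac1\gamma-1}}{1-\gamma}\int_t^Te^{-K(s-t)}\mathcal N\Big(d^\gamma\Big(s-t,\frac{x}{y^\gamma z^\star(s)}\Big)\Big)ds .
\end{align*}
\item[(c)] For $t<T$, the continuous function $W(t,\cdot,y)$ equals $U_d(t,y)$ on $(0,z^\star(t)y^\gamma]$. It is a strictly increasing bijection from $[z^\star(t)y^\gamma,\infty)$ onto $[U_d(t,y),\bar w)$.
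\end{itemize}
\end{lem}
\pf
Take $t=0$.

(a) Suppose that $z^\star(t_0)=0$. Shifting $t_0$ and $T$ together, we may assume that $t_0>0$. Then $L=0$ on $[0,t_0]$, and \eqref{eq:rep} gives
$$
0\le q(0,x,y)\le\E\int_0^{t_0}F_s(x)\,ds+\E\int_{t_0}^TF_s(x)^+ds\qquad\text{for all }x>0.
$$
As $x\downarrow0$, the flow $F_s(x)$ decreases to $e^{-\rho s}(u(0+)-u(Y_s))\in[-\infty,0)$. By monotone convergence the right side becomes negative, a contradiction.

(b) By the second formula in \eqref{eq:rep} and by \eqref{eq:Z},
$$
W(0,x,y)=u(y)\int_0^Te^{-\hat\rho s}\,\mathbb Q(L_s\ge x)\,ds+m(x)\int_0^Te^{-Ks}\,\mathbb P(L_s<x)\,ds .
$$
Here
$$
\log\frac{x}{L_s}=\log\frac{x}{y^\gamma z^\star(s)}-\big(\delta+\gamma\mu-\tfrac12\gamma\sigma^2\big)s-\gamma\sigma B_s ,
$$
and $-(\delta+\gamma\mu-\frac12\gamma\sigma^2)=\hat r-\hat\rho-\frac12\gamma^2\sigma^2+\gamma\sigma^2$. The variable $B_s$ is normal with variance $s$. Its mean is $0$ under $\mathbb P$ and $(1-\gamma)\sigma s$ under $\mathbb Q$. The two probabilities are therefore $\mathcal N(-d^1)$ and $\mathcal N(d^\gamma)$, with the stated arguments.

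(c) The first claim is \eqref{eq:zero}. If $L_0<x<x'$, then $\tau(x)>0$, so
$$
q(0,x',y)\ge\E\int_0^{\tau(x)}F_s(x')\,ds>\E\int_0^{\tau(x)}F_s(x)\,ds=q(0,x,y)>0 .
$$
Part (b) shows that $W<\bar w$. The choice $\tau=T$ in \eqref{eq:q} gives $W(0,x,y)\ge A_K(0)m(x)$, which tends to $\bar w$ as $x\to\infty$.
\epf

\section{Duality Theorem and Optimal Strategies}\label{sec:dual}

We first solve the dual problem.

\begin{pro}\label{pro:dual}
For every $\lambda>0$,
\begin{equation}\label{eq:J}
J(t,\lambda,y)=J_0(t,\lambda,y)-y^{1-\gamma}\int_\lambda^\infty g(t,x/y^\gamma)\,dx,
\qquad \partial_\lambda J(t,\lambda,y)=W(t,\lambda,y).
\end{equation}
If $\lambda\ge z^\star(t)y^\gamma$, then $X^\lambda$ belongs to $\ND(\lambda)$ and solves Problem~\ref{pr:dual}.
\end{pro}
\pf
Take $t=0$. Let $X\ge\lambda$ be adapted, non-decreasing and right-continuous, and let it satisfy \eqref{eq:int}. Put $\tau_X(x)=\inf\{s\mid X_s\ge x\}\wedge T$. As a function of $X_s$, the integrand of $\mathcal J$ has derivative $F_s$. Therefore
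$$
\mathcal J(0,\lambda,y,X)-J_0(0,\lambda,y)=\E\int_0^T\!\!\int_\lambda^{X_s}F_s(x)\,dx\,ds
=\int_\lambda^\infty\E\int_{\tau_X(x)}^TF_s(x)\,ds\,dx .
$$
Fubini's theorem applies by \eqref{eq:int}, since $\int_\lambda^{X_s}|F_s(x)|dx\le e^{-Ks}|\tilde u(X_s)|+e^{-\rho s}X_s|u(Y_s)|$.

By \eqref{eq:g}, the last expectation is at least $-y^{1-\gamma}g(0,x/y^\gamma)$. For $X=X^\lambda$ equality holds at every $x>\lambda$, by \eqref{eq:inv} and Lemma~\ref{lem:up}(a). In particular the integral in \eqref{eq:J} converges.

If $\lambda\ge L_0$, then $X^\lambda_0=\lambda$, so $X^\lambda$ lies in $\ND(\lambda)$ and is optimal. If $\lambda<L_0$, use the process equal to $\lambda$ on $[0,\varepsilon)$ and to $X^\lambda$ afterwards. It lies in $\ND(\lambda)$, and its value tends to that of $X^\lambda$ as $\varepsilon\downarrow0$. This proves the formula for $J$. Since $g$ is continuous,
$$
\partial_\lambda J(0,\lambda,y)=A_K(0)m(\lambda)+y^{1-\gamma}g(0,\lambda/y^\gamma)=U_d(0,y)+q(0,\lambda,y).
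$$
\epf

The no-jump region of \citet{JKP} is ${\bf NR}=\{(t,\lambda,y)\mid\lambda>z^\star(t)y^\gamma\}$. We can now prove their theorem.

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:u} and \ref{as:w} hold.
\begin{itemize}
\item[(a)] The value functions of Problems \ref{pr:primal} and \ref{pr:dual} satisfy
\begin{equation}\label{eq:duality}
V(t,y,w)=\min_{\lambda>0}\big(J(t,\lambda,y)-\lambda w\big).
\end{equation}
Exactly one minimizer $\lambda^*$ satisfies $\lambda^*\ge z^\star(t)y^\gamma$. If $w>U_d(t,y)$, it is the only minimizer and $(t,\lambda^*,y)\in{\bf NR}$. If $w=U_d(t,y)$, then $\lambda^*=z^\star(t)y^\gamma$ and the minimizers form the interval $(0,\lambda^*]$.
\item[(b)] The process
$$
X^*_s=\max\Big(\lambda^*,\ \sup_{t\le\xi\le s}e^{(\rho-r)(\xi-t)}Y_\xi^\gamma z^\star(\xi)\Big),\qquad s\in[t,T],
$$
satisfies \eqref{eq:int} and is an optimal costate process for $\lambda^*$.
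\item[(c)] Let $\lambda^*_s=e^{-(\rho-r)(s-t)}X^*_s$. The optimal consumption plan, unique up to $ds\otimes d\mathbb P$-null sets, is $C^*_s=(\lambda^*_s)^{1/\gamma}$. Its continuation value $w^*_s=U^a_s(C^*)$ is
\begin{align*}
w^*_s={}&\frac{Y_s^{1-\gamma}}{1-\gamma}\int_s^Te^{-\hat\rho(\xi-s)}\mathcal N\Big(-d^1\Big(\xi-s,\frac{\lambda^*_s}{Y_s^\gamma z^\star(\xi)}\Big)\Big)d\xi\\
&+\frac{(\lambda_s^*)^{\frac1\gamma-1}}{1-\gamma}\int_s^Te^{-K(\xi-s)}\mathcal N\Big(d^\gamma\Big(\xi-s,\frac{\lambda^*_s}{Y_s^\gamma z^\star(\xi)}\Big)\Big)d\xi .
\end{align*}
\end{itemize}
\end{thm}
\pf
Take $t=0$.\medskip

\noindent{\bf (Step 1)} {\it The multiplier and the costate process.}
By Proposition~\ref{pro:dual}, the function $\lambda\mapsto J(0,\lambda,y)-\lambda w$ has the non-decreasing derivative $W(0,\lambda,y)-w$. Its minimizers are thus the solutions of $W(0,\lambda,y)=w$. Lemma~\ref{lem:W}(c) gives every claim in (a) except the equality \eqref{eq:duality}. Since $X^*=X^{\lambda^*}$, part (b) follows from \eqref{eq:dom} and Proposition~\ref{pro:dual}.\medskip

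\noindent{\bf (Step 2)} {\it The plan $C^*$ belongs to $\Gamma_0(y,w)$.}
It is integrable by \eqref{eq:dom}. By \eqref{eq:F},
\begin{equation}\label{eq:Dstar}
e^{-\rho s}\big(u(C^*_s)-u(Y_s)\big)=F_s(X^*_s),
\end{equation}
so the first formula in \eqref{eq:rep} gives $U^a_0(C^*)=W(0,\lambda^*,y)=w$. For $s\le s'\le T$,
$$
e^{-\delta s}X^*_{s'}=\max\Big(\lambda^*_s,\ \sup_{s\le\xi\le s'}e^{\delta(\xi-s)}Y_\xi^\gamma z^\star(\xi)\Big).
$$
After date $s$, therefore, $C^*$ is given by the same construction started from $(s,\lambda^*_s,Y_s)$. The increments of $B$ after $s$ are independent of $\mathcal F_s$, so \eqref{eq:rep} at date $s$ gives
$$
U^a_s(C^*)=W(s,\lambda^*_s,Y_s)\ge U_d(s,Y_s).
$$
This is the participation constraint. With Lemma~\ref{lem:W}(b), it also proves the formula for $w^*_s$.\medskip

\noindent{\bf (Step 3)} {\it Optimality.}
Let $C\in\Gamma_0(y,w)$, and put
$$
D_s=e^{-\rho s}\big(u(C_s)-u(Y_s)\big),\qquad
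R_s=e^{-rs}\big(\tilde u(\lambda^*_s)-\lambda^*_su(C_s)+C_s\big).
$$
By the definition of $\tilde u$ we have $R_s\ge0$, with equality exactly when $C_s=C^*_s$. The process $D$ is $ds\otimes d\mathbb P$-integrable, because $u$ has constant sign and $U_0^a(C)=w$ is finite. The participation constraint gives
\begin{equation}\label{eq:part}
\E\int_\tau^TD_s\,ds\ge0
\end{equation}
for stopping times with finitely many values. By approximation from above, \eqref{eq:part} holds for every $\tau\in\mathcal S(0,T)$. Now
$$
R_s+(X^*_s-\lambda^*)D_s=e^{-rs}\big(\tilde u(\lambda^*_s)+C_s\big)-e^{-\rho s}\big((X^*_s-\lambda^*)u(Y_s)+\lambda^*u(C_s)\big).
$$
The right side is integrable, and by (b) its integral is $J(0,\lambda^*,y)-\lambda^*w-U^p_0(C)$. Since $R\ge0$, the process $(X^*-\lambda^*)D$ has an integrable positive part, which suffices for the Fubini--Tonelli theorem. By \eqref{eq:inv}, $X^*_s-\lambda^*=\int_{\lambda^*}^\infty{\bf 1}_{\{s\ge\tau(x)\}}dx$ for $s<T$. Hence
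$$
J(0,\lambda^*,y)-\lambda^*w-U^p_0(C)=\E\int_0^TR_s\,ds+\int_{\lambda^*}^\infty\E\int_{\tau(x)}^TD_s\,ds\,dx .
$$
Both terms on the right are non-negative, the second by \eqref{eq:part}. The first vanishes exactly when $C=C^*$ almost everywhere. For $C=C^*$ the second vanishes too: by \eqref{eq:Dstar} and \eqref{eq:inv} we have $D_s=F_s(X^x_s)$ on $[\tau(x),T)$, and \eqref{eq:I} applies. Thus $C^*$ is the unique optimal plan, and $V(0,y,w)=J(0,\lambda^*,y)-\lambda^*w$.
\epf

\begin{rem}\label{rem:ends}
Theorem~\ref{thm:main} corrects the printed Theorem 5.1 of \citet{JKP} in three small respects.
\begin{itemize}
\item[(i)] For $w=U_d(t,y)$ no minimizer lies in ${\bf NR}$; the multiplier $\lambda^*$ lies on its boundary.
\item[(ii)] The bound $w<\bar w$ is implicit there. If $\gamma>1$ and $w\ge0$, then $\Gamma_t(y,w)$ is empty, and $J-\lambda w\le J_0\to-\infty$ as $\lambda\to\infty$. So \eqref{eq:duality} holds with an infimum and both sides equal to $-\infty$, but there is no minimizer.
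\item[(iii)] The printed formula for $w^*_s$ has the factor $(\lambda^*_s)^{1-\gamma}$ where Step 4 of its proof has $Y_s^{1-\gamma}$, and it does not separate the current date from the variable of integration. Part (c) gives the intended formula.
\end{itemize}
\end{rem}

\begin{rem}
Substituting $y^{1-\gamma}g(t,x/y^\gamma)=W(t,x,y)-A_K(t)m(x)$ and Lemma~\ref{lem:W}(b) into \eqref{eq:J} expresses $J$ through $\mathcal N$ and $z^\star$. The relation $W(t,z^\star(t),1)=U_d(t,1)$ is the integral equation for the free boundary in Lemma 4.6 of \citet{JKP}.
\end{rem}

\section{Concluding Remarks}\label{sec:end}

The duality theorem follows from comparing two neighbouring consumption streams with autarky over one upcrossing of the threshold process. The comparison needs no smoothness of the value function. For the free boundary, it needs only bounds, monotonicity and right-continuity. \citet{JKP} also study the smoothness and strict monotonicity of the boundary, the Hamilton--Jacobi--Bellman equation and the infinite-horizon limit. Those results are not part of the duality theorem, and we have neither used nor reproved them.

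\end{document}
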